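\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
  \newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\title[Nonnegativity, unimodality and monotonicity]{Nonnegativity, unimodality and monotonicity of toric $h$-vectors are equivalent for lattice spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{toric $h$-vector, Gorenstein$^*$ lattice, wedge product, relative $g$-polynomial}

\begin{abstract}
Stanley conjectured that the toric $h$-vector of every Gorenstein$^*$ lattice is nonnegative and, more strongly, unimodal. We prove that the first conjecture implies the second, and that both are equivalent to Kalai's monotonicity inequality for these lattices. It is even enough that the toric $h$-polynomial never has a positive root. For polytopes, the argument deduces the Braden--MacPherson theorem combinatorially from the nonnegativity of $g$. Our tool is a wedge product of lattices. It also gives new nonpolytopal nonsimplicial spheres whose toric $g$-vectors are $M$-sequences.
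\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\Bbbk$. A finite graded lattice $L$ with rank function $r$ is \emph{Gorenstein$^*$} if, for all $s<t$ in $L$, the order complex of the open interval $(s,t)$ has the reduced $\Bbbk$-homology of a sphere of dimension $r(t)-r(s)-2$. Face lattices of polytopes are the basic examples. Write $h(L)$ and $g(L)$ for the toric $h$- and $g$-polynomials of $L$. Inequalities between polynomials are meant coefficientwise. We study the following problem.

\begin{conjecture}[Stanley {\cite[Conjecture 4.2]{St87}}]\label{conj:Stanley}
Let $L$ be a Gorenstein$^*$ lattice of positive rank. Then

(i) $h(L)\geq 0$;

(ii) $g(L)\geq 0$, that is, $h(L)$ is unimodal;

(iii) the coefficients of $g(L)$ form an $M$-sequence.
\end{conjecture}

For simplicial complexes, (i) is a direct consequence of the Cohen--Macaulay property, while (ii) and (iii) required Lefschetz theorems. These are due to Stanley \cite{St80} for simplicial polytopes, and to Adiprasito, Papadakis and Petrotou \cite{Ad,PP,APP} for simplicial spheres. For general polytopes, (ii) was proved by Stanley \cite{St87} in the rational case and by Karu \cite{Karu} in general. Billera and Nevo \cite{BN} proved (ii) for a family of nonpolytopal nonsimplicial lattices, namely certain Bier posets over multiplexes.

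Face lattices of polytopes satisfy more. Kalai \cite{Kalai} conjectured that $g(L)\geq g([\hz,e])\,g([e,\ho])$ for every face $e$. Braden and MacPherson \cite{BM} proved this for rational polytopes. They introduced a relative polynomial $g(L,e)$ and showed that it is nonnegative by localizing intersection cohomology sheaves. For arbitrary polytopes see \cite{Braden}.

Our main result is that, over the class of all Gorenstein$^*$ lattices, these levels of positivity coincide.

\begin{theorem}\label{thm:main}
Let $L$ range over all Gorenstein$^*$ lattices of positive rank over $\Bbbk$, and let $e$ range over $L-\{\hz\}$. The following are equivalent.

\textup{(a)} No $h(L)$ has a positive real root.

\textup{(b)} In each fixed rank, the coefficients of $h(L)$ are bounded below.

\textup{(c)} $h(L)\geq 0$ for all $L$.

\textup{(d)} $g(L)\geq 0$ for all $L$.

\textup{(e)} $g(L)\geq g([\hz,e])\,g([e,\ho])$ for all $L$ and $e$.

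\textup{(f)} $g(L,e)\geq 0$ for all $L$ and $e$.
\end{theorem}

In particular, parts (i) and (ii) of Conjecture \ref{conj:Stanley} are equivalent. We do not prove or disprove the conjecture itself. We do, however, verify it for a new family.

Let $\Delta$ be a simplicial complex with vertex set $[n]$, $n\geq 2$, and let $N_1,\dots,N_n$ be lattices of positive rank. Let $\Delta(N_1,\dots,N_n)$ be the subposet of $N_1\times\dots\times N_n$ that consists of the maximum and of all $y$ with $\{v: y_v=\ho\}\in\Delta$. We call $\Delta$ Gorenstein$^*$ if its face lattice (the face poset with a maximum added) is.

\begin{theorem}\label{thm:family}
Let $\Delta$ and $N_1,\dots,N_n$ be Gorenstein$^*$ over $\mathbb{F}_2$. Then $L=\Delta(N_1,\dots,N_n)$ is a Gorenstein$^*$ lattice. If $g(N_v)\geq 0$ for all $v$, for instance if the $N_v$ are face lattices of polytopes, then $g(L)\geq 0$. If every $g(N_v)$ is an $M$-sequence, then so is $g(L)$.
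\end{theorem}

Section \ref{sec:prelim} collects background on toric polynomials and extends the wedge product from polytopes to Gorenstein$^*$ lattices. Section \ref{sec:compute} computes toric invariants of three kinds of wedge products and deduces both theorems. Section \ref{sec:last} discusses polytopes and nonpolytopality.

\section{Preliminaries}\label{sec:prelim}

\textbf{The toric polynomials.}
We use the definitions of \cite{St87}. Let $L$ be an Eulerian poset of rank $r$; every Gorenstein$^*$ lattice is Eulerian. Put $\bar g(L)(x)=x^r g(L)(1/x)$, and for $t\in L$ abbreviate $g_t=g([\hz,t])$ and $\bar g_t=\bar g([\hz,t])$. If $r=0$ then $g(L)=1$. If $r\geq 1$ then
\begin{equation}\label{eq:h}
h(L)=\sum_{t<\ho}\bar g_t\,(1-x)^{r-1-r(t)},
\end{equation}
and $g(L)$ is the part of $(1-x)h(L)$ in degrees less than $r/2$. Thus all terms of $\bar g(L)$ have degree greater than $r/2$. The coefficients of $x^i$ are denoted by $h_i(L)$ and $g_i(L)$. The symmetry $h_i(L)=h_{r-1-i}(L)$ gives
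\begin{equation}\label{eq:sym}
(1-x)h(L)=g(L)-\bar g(L).
\end{equation}
Hence, for every $r\geq 0$,
\begin{equation}\label{eq:g}
g(L)=\sum_{t\in L}\bar g_t\,(1-x)^{r-r(t)}.
\end{equation}
For direct products we have $g(L\times L')=g(L)g(L')$; see \cite{Kalai} and \cite[Observation 2.1]{BN}. The Boolean lattice $B_s$ of rank $s\geq 1$ has $g(B_s)=1$ and $h(B_s)=1+x+\dots+x^{s-1}$.

For $e\neq\hz$, the \emph{relative $g$-polynomials} of \cite{BM} are defined recursively by
\begin{equation}\label{eq:rel}
g(L)=\sum_{e\leq t\leq \ho} g([\hz,t],e)\,g([t,\ho]).
\end{equation}
In particular $g(L,\ho)=g(L)$. We write $g_i(L,e)$ for the coefficient of $x^i$ in $g(L,e)$.

We need one crude estimate. Let $\|p\|$ be the sum of the absolute values of the coefficients of $p$, and let $\nu(L)$ be the number of maximal chains of $L$.

\begin{lemma}\label{lem:size}
There are constants $C_0\leq C_1\leq\cdots$ such that $\|g(L)\|\leq C_r\,\nu(L)$ for every Eulerian poset $L$ of rank $r$.
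\end{lemma}

\begin{proof}
Take $C_0=1$. For $r\geq 1$, (\ref{eq:h}) gives $\|g(L)\|\leq 2^r\sum_{t<\ho}\|g_t\|$. For each $j$ we have $\sum_{r(t)=j}\nu([\hz,t])\leq\nu(L)$. So $C_r=r2^rC_{r-1}$ works.
\end{proof}

\textbf{Simplicial spheres.}
The next theorem is used only for Theorem \ref{thm:family}.

\begin{theorem}[\cite{PP,APP}; see also {\cite[Theorem 1.2]{KX}}]\label{thm:g}
Let $\Gamma$ be a Gorenstein$^*$ simplicial complex over $\mathbb{F}_2$. For a suitable field $K$ of characteristic $2$, the face ring $K[\Gamma]$ has a linear system of parameters $\Theta$ and a linear form $\ell$ such that $K[\Gamma]/(\Theta,\ell)$ has Hilbert series $g(\Gamma)$.
\end{theorem}

Thus $g(\Gamma)$ is an $M$-sequence. A second standard consequence is that
\begin{equation}\label{eq:link}
g(\lk\,\sigma)\leq g(\Gamma)\qquad\text{for all }\sigma\in\Gamma.
\end{equation}
Indeed, $K[\Gamma]/(\Theta,\ell)$ surjects onto $K[\st\,\sigma]/(\Theta,\ell)$, and $K[\st\,\sigma]/(\Theta)$ has Hilbert series $h(\lk\,\sigma)$.

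\textbf{Wedge products.}
Let $L,N_1,\dots,N_m$ be finite lattices of positive rank, and let $e_1,\dots,e_m\in L-\{\ho\}$. The \emph{wedge product of $L$ with the $N_j$ at the $e_j$} is the subposet
\[
\{(t,y_1,\dots,y_m):\ y_j=\hz \iff t\leq e_j, \text{ for all } j\}
\]
of $L\times N_1\times\dots\times N_m$. For $m=1$ we denote it by $L\triangleleft_e N$.

For polytopes this construction is known. It goes back to the subdirect products of McMullen \cite{McM}. When the $e_j$ are all the facets and the $N_j$ are equal, it is the wedge product of R\"orig and Ziegler \cite{RZ}, which is dual to the wreath product of Joswig and Lutz \cite{JL}. We need it without convexity.

\begin{lemma}\label{lem:wedge}
If $L,N_1,\dots,N_m$ are Gorenstein$^*$ lattices, then so is their wedge product $W$. The rank of $(t,y_1,\dots,y_m)$ in $W$ is
\[
r(t)+\sum_{j:\,y_j\neq\hz}(r(y_j)-1).
\]
\end{lemma}

\begin{proof}
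Let $W'$ be the wedge product with the first $m-1$ factors. Its elements with first coordinate at most $e_m$ have a greatest element $e'\neq\ho$, and $W=W'\triangleleft_{e'}N_m$. So we may assume $W=L\triangleleft_e N$.

The poset $W$ contains $(\hz,\hz)$ and is closed under joins in $L\times N$, so it is a lattice. An interval $[(t,y),(t',y')]$ of $W$ has one of three forms:
\begin{itemize}
\item $[t,t']$, if $t'\leq e$;
\item $[t,t']\times[y,y']$, if $t\not\leq e$;
\item $[t,t']\triangleleft_{e\wedge t'}[\hz,y']$, if $t\leq e$ and $t'\not\leq e$.
\end{itemize}
In the third case, take a saturated chain from $t$ to $t'$, and let $u<u'$ be the step at which it leaves $[\hz,e]$. For any atom $a\leq y'$ we have $(t,\hz)\leq(u,\hz)<(u',a)\leq(t',y')$. So a cover relation of the third kind has $t'$ covering $t$ and $y'$ an atom. It follows that $W$ is graded, with the stated rank function.

Write $X^\circ=X-\{\hz,\ho\}$. For bounded posets $X,Y$ of positive rank, $(X\times Y)^\circ$ is homeomorphic to the suspension of the join $X^\circ*Y^\circ$ \cite{Walker}. Hence intervals of the first two forms have the required homology. Those of the third form are wedge products of Gorenstein$^*$ lattices. It therefore suffices to show, for every wedge product $W=L\triangleleft_eN$, that $W^\circ$ is homotopy equivalent to $L^\circ*N^\circ$. This join has the homology of a sphere of dimension $r(L)+r(N)-3=r(W)-2$.

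Let
\[
Z=\bigl((L-\{\hz\})\times(N-\{\hz\})\bigr)-\{(\ho,\ho)\}.
\]
This poset is homeomorphic to $L^\circ*N^\circ$ \cite[Proposition 1.9]{Quillen}. Define an order preserving map $\varphi:Z\to W^\circ$ by $\varphi(t,y)=(t,\hz)$ if $t\leq e$, and $\varphi(t,y)=(t,y)$ otherwise. By Quillen's fiber lemma \cite[Proposition 1.6]{Quillen}, $\varphi$ is a homotopy equivalence provided that $\{z:\varphi(z)\geq w\}$ is contractible for every $w\in W^\circ$.

If $w=(t,y)$ with $t\not\leq e$, this fiber has the minimum $(t,y)$. If $w=(t,\hz)$ with $\hz<t\leq e$, the fiber is $\{(t',y')\in Z:t'\geq t\}$. The order preserving map $(t',y')\mapsto(t,y')$ is at most the identity. It therefore gives a homotopy equivalence from the fiber to $\{t\}\times(N-\{\hz\})$. That poset lies in $Z$, as $t\neq\ho$, and it has a maximum.
\end{proof}

The opposite $L^*$ of a Gorenstein$^*$ lattice is again one. So Lemma \ref{lem:wedge} also applies to the \emph{dual wedge product}
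\[
\{(t,y_1,\dots,y_m):\ y_j=\ho\iff t\geq e_j,\text{ for all }j\},
\]
where now $e_j\in L-\{\hz\}$.

\section{Computing toric polynomials of wedge products}\label{sec:compute}

The proof of Theorem \ref{thm:main} has two steps. First we realize any coefficient of a relative $g$-polynomial as the last $g$-number of a lattice $F$ of odd rank. Then we build a lattice with so many faces isomorphic to $F$ that this number dominates one of its $h$-numbers.

For $e\in L-\{\hz\}$ and $s\geq 1$, consider the dual wedge product
\[
L[e,s]=\{(t,y)\in L\times B_s:\ y=\ho\iff t\geq e\}.
\]
Here $(t,y)$ has rank $r(t)+s-1$ if $t\geq e$, and rank $r(t)+r(y)$ otherwise.

\begin{proposition}\label{prop:relative}
Let $L$ be a Gorenstein$^*$ lattice of rank $r$, and let $e\in L-\{\hz\}$. Then $\deg g(L,e)<r/2$. For $0\leq i<r/2$, put $s=r-2i$ and $k=r-i-1$. Then $L[e,s]$ is a Gorenstein$^*$ lattice of rank $2k+1$, and
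\[
g_k(L[e,s])=g_i(L,e).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:wedge}, $L[e,s]$ is a Gorenstein$^*$ lattice of rank $r+s-1=2k+1$. We use row vectors and matrices indexed by $[e,\ho]$. For $t\leq u$ put
\[
G_{tu}=g([t,u]),\qquad \bar G_{tu}=\bar g([t,u]),\qquad \kappa_{tu}=(1-x)^{r(u)-r(t)},
\]
and let all other entries be $0$. The matrix $G$ is unitriangular, and (\ref{eq:g}) says that $\bar G\kappa=G$.

Let $p_t=g_t$, and let $q_t$ be the $g$-polynomial of the interval of $L[e,s]$ below $(t,\ho)$. Define $b$ and $c$ by
\[
p=bG,\qquad q=cG.
\]
By (\ref{eq:rel}), $b_t=g([\hz,t],e)$. Induction on $t$ gives
\begin{equation}\label{eq:deg}
\deg b_t<\frac{r(t)}{2},\qquad \deg c_t<\frac{r(t)+s-1}{2}.
\end{equation}
Obtain $\bar p_t,\bar b_t$ from $p_t,b_t$ by substituting $1/x$ for $x$ and multiplying by $x^{r(t)}$. Obtain $\bar q_t,\bar c_t$ in the same way, with the factor $x^{r(t)+s-1}$. Then $\bar p=\bar b\bar G$ and $\bar q=\bar c\bar G$, so
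\begin{equation}\label{eq:kappa}
p-\bar p\kappa=(b-\bar b)G,\qquad q-\bar q\kappa=(c-\bar c)G.
\end{equation}

Now apply (\ref{eq:g}) to the interval below $(u,\ho)$, where $u\geq e$. The elements $(t,\ho)$ with $e\leq t\leq u$ contribute $(\bar q\kappa)_u$. The remaining elements are the $(t,y)$ with $t\leq u$, $t\not\geq e$ and $y<\ho$. The interval below such an element is $[\hz,t]\times[\hz,y]$. Therefore
\begin{align*}
(q-\bar q\kappa)_u
&=\sum_{y<\ho}\bar g_y\,(1-x)^{s-1-r(y)}\sum_{t\leq u,\ t\not\geq e}\bar g_t\,(1-x)^{r(u)-r(t)}\\
&=h(B_s)\,(p-\bar p\kappa)_u,
\end{align*}
where the second equality uses (\ref{eq:h}) for $B_s$ and (\ref{eq:g}) for $[\hz,u]$. By (\ref{eq:kappa}) and the invertibility of $G$,
\begin{equation}\label{eq:key}
c-\bar c=(1+x+\dots+x^{s-1})(b-\bar b).
\end{equation}

We compare the coefficients of $x^k$ in the coordinate $\ho$ of (\ref{eq:key}). By (\ref{eq:deg}), all terms of $\bar c_{\ho}$ have degree greater than $k$. Moreover, for $t<\ho$,
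\[
\deg(c_tG_{t\ho})\leq\frac{r(t)+s-2}{2}+\frac{r-r(t)-1}{2}=k-\frac12 .
\]
So the coefficient on the left is $[x^k]c_{\ho}=[x^k]q_{\ho}=g_k(L[e,s])$.

Write $b_{\ho}-\bar b_{\ho}=\sum_j\beta_jx^j$, so that $\beta_j=-\beta_{r-j}$. Since $k-s+1=i$, the coefficient on the right is $\beta_i+\beta_{i+1}+\dots+\beta_{r-i-1}$. The terms after the first sum to zero by antisymmetry, and $\beta_i=g_i(L,e)$ by (\ref{eq:deg}).
\end{proof}

For the second step, let $F$ be a Gorenstein$^*$ lattice with coatoms $e_1,\dots,e_m$. For $n\geq 3$, let $W_n(F)$ be the wedge product of $F$ at $e_1,\dots,e_m$ with $m$ copies of the face lattice of an $n$-gon. It is a Gorenstein$^*$ lattice of rank $r(F)+2m$, which does not depend on $n$.

\begin{proposition}\label{prop:amplify}
Let $F$ have rank $2k+1$. Then
\[
h(W_n(F))=n^m g_k(F)\,x^{k+1}+x^{k+2}U_n(x)+V_n(x),
\]
where $U_n$ and $V_n$ are polynomials with $\|U_n\|=O(n^m)$ and $\|V_n\|=O(n^{m-1})$ as $n\to\infty$. In particular,
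\[
g_k(F)=\lim_{n\to\infty}\frac{h_{k+1}(W_n(F))}{n^m}.
\]
\end{proposition}

\begin{proof}
For $t\in F$, let $\Sigma_t$ be the sum of those terms of (\ref{eq:h}) for $W_n(F)$ that come from elements with first coordinate $t$. Put $S(t)=\{j:t\not\leq e_j\}$.

Consider the saturated chains of $W_n(F)$ that start at $\hz$ and end at an element with first coordinate $t$. Their length is bounded independently of $n$, and each is determined by its coordinate sequences. There are $O(1)$ choices for the sequence in $F$. For $j\notin S(t)$, the $j$-th polygon coordinate is constantly $\hz$. For $j\in S(t)$ it is a weakly increasing sequence in a lattice with $2n$ maximal chains, which leaves $O(n)$ choices. So there are $O(n^{|S(t)|})$ such chains, and Lemma \ref{lem:size} gives
\[
\|\Sigma_t\|=O(n^{|S(t)|}).
\]
Every $t<\ho$ lies below a coatom, so $|S(t)|\leq m-1$. Thus $V_n=\sum_{t<\ho}\Sigma_t$ satisfies the required bound.

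It remains to examine $\Sigma_{\ho}$, which has norm $O(n^m)$. Its terms come from elements $w=(\ho,y_1,\dots,y_m)$ with all $y_j\neq\hz$. There are $n^m$ such elements in which every $y_j$ is an atom. For each of them, the first coordinate is an isomorphism $[\hz,w]\to F$, so
\[
\bar g_w=\bar g(F)\equiv g_k(F)\,x^{k+1}\pmod{x^{k+2}}.
\]
Every other $w$ has rank at least $2k+2$, so $\bar g_w$ is divisible by $x^{k+2}$. Hence $\Sigma_{\ho}\equiv n^mg_k(F)x^{k+1}\pmod{x^{k+2}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (f). Taking $e=\ho$ shows that every $g$-polynomial is nonnegative. So all summands in (\ref{eq:rel}) are nonnegative. The summand with $t=e$ is $g([\hz,e])g([e,\ho])$, which gives (e).

Assume (e), and let $e$ be an atom. Then $g(L)\geq g([e,\ho])$, and (d) follows by induction on the rank. Next, (d) implies (c) by the symmetry of $h(L)$. Statement (c) implies (b), and it implies (a) because $h_0(L)=1$.

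To finish, we show that if (f) fails then so do (a) and (b). Suppose $g_i(L,e)<0$. By Proposition \ref{prop:relative}, there is a Gorenstein$^*$ lattice $F$ of rank $2k+1$ with $g_k(F)<0$. The lattices $W_n(F)$ all have the same rank, and $h_{k+1}(W_n(F))\to-\infty$ by Proposition \ref{prop:amplify}. So (b) fails.

Choose $C>0$ with $\|U_n\|\leq Cn^m$ for all $n$, and fix $\varepsilon\in(0,1)$ with $C\varepsilon<|g_k(F)|$. Then
\[
\limsup_{n\to\infty}\ n^{-m}\,h(W_n(F))(\varepsilon)\leq\varepsilon^{k+1}\bigl(g_k(F)+C\varepsilon\bigr)<0 .
\]
As $h(W_n(F))(0)=1$, this polynomial has a root in $(0,\varepsilon)$ for large $n$. So (a) fails.
\end{proof}

We turn to Theorem \ref{thm:family}. Let $\Delta$ be Gorenstein$^*$ of dimension $d-1$, and let $N_v$ be a Gorenstein$^*$ lattice of rank $r_v\geq 1$. Forgetting the first coordinate identifies the dual wedge product of the face lattice of $\Delta$ with the $N_v$, taken at the vertices, with $\Delta(N_1,\dots,N_n)$. By Lemma \ref{lem:wedge}, this is a Gorenstein$^*$ lattice of rank
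\[
R=d+1+\sum_v(r_v-1).
\]
For a vector $J=(J_1,\dots,J_n)$ of positive integers, write $\Delta(J)=\Delta(B_{J_1},\dots,B_{J_n})$. This is the face lattice of a simplicial complex, the iterated simplicial wedge studied in \cite{BBCG}. More general substitutions of simplicial complexes and of polytopes appear in \cite{Ayz}.

\begin{proposition}\label{prop:substitute}
Let $\mathbf r=(r_1,\dots,r_n)$. Then
\[
g(\Delta(N_1,\dots,N_n))=\sum_{\mathbf i}\Bigl(\prod_v g_{i_v}(N_v)\Bigr)\,x^{|\mathbf i|}\,g(\Delta(\mathbf r-2\mathbf i)),
\]
where $\mathbf i$ ranges over the integer vectors with $0\leq i_v<r_v/2$, and $|\mathbf i|=\sum_v i_v$.
\end{proposition}

\begin{proof}
Let $L=\Delta(N_1,\dots,N_n)$. The interval below an element $y\neq\ho$ of $L$ is $\prod_v[\hz,y_v]$. By (\ref{eq:h}) and (\ref{eq:sym}),
\[
\sum_{z\in N_v-\{\ho\}}\bar g_z\,(1-x)^{r_v-r(z)}=g(N_v)-\bar g(N_v).
\]
Grouping the terms of (\ref{eq:h}) for $L$ by the face $\sigma=\{v:y_v=\ho\}$, we obtain
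\begin{equation}\label{eq:subst}
h(L)=(1-x)^{d-n}\sum_{\sigma\in\Delta}\ \prod_{v\in\sigma}\bar g(N_v)\prod_{v\notin\sigma}\bigl(g(N_v)-\bar g(N_v)\bigr).
\end{equation}
The right side is linear in each of the pairs
\[
\bigl(g(N_v),\bar g(N_v)\bigr)=\sum_{i<r_v/2}g_i(N_v)\,x^i\,\bigl(g(B_{r_v-2i}),\bar g(B_{r_v-2i})\bigr).
\]
Expanding, and applying (\ref{eq:subst}) to each $\Delta(\mathbf r-2\mathbf i)$, gives the claimed formula with $h$ in place of $g$ for $L$ and for $\Delta(\mathbf r-2\mathbf i)$. The latter lattice has rank $R-2|\mathbf i|$. So multiplying by $1-x$ and keeping the degrees less than $R/2$ gives the formula for $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
We have seen that $L$ is a Gorenstein$^*$ lattice. By Theorem \ref{thm:g}, each $g(\Delta(J))$ is an $M$-sequence. The assertion on nonnegativity now follows from Proposition \ref{prop:substitute}.

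Suppose each $g(N_v)$ is an $M$-sequence. Choose order ideals of monomials $\mathcal M_v$, in pairwise disjoint sets of variables, whose degree generating functions are the $g(N_v)$. In further variables $z_1,z_2,\dots$, let $\mathcal O_J$ consist of the first $g_j(\Delta(J))$ monomials of each degree $j$ in reverse lexicographic order. By Macaulay's theorem \cite[Theorem II.2.2]{St96}, $\mathcal O_J$ is an order ideal.

If $J'\leq J$ coordinatewise, then $\Delta(J')$ is the link in $\Delta(J)$ of a face that uses $J_v-J'_v$ atoms of each $B_{J_v}$. So (\ref{eq:link}) gives $\mathcal O_{J'}\subseteq\mathcal O_J$. It follows that
\[
\{\mu_1\cdots\mu_n\,\omega:\ \mu_v\in\mathcal M_v,\ \ \omega\in\mathcal O_{\mathbf r-2(\deg\mu_1,\dots,\deg\mu_n)}\}
\]
is closed under division, since replacing some $\mu_v$ by a divisor can only enlarge the set of allowed $\omega$. By Proposition \ref{prop:substitute}, its degree generating function is $g(L)$.
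\end{proof}

\section{Concluding remarks}\label{sec:last}

Let $L$ be the face lattice of a polytope $P$, and let $e$ be a nonempty face. Place an $(s-1)$-simplex $T$ so that its affine hull meets that of $P$ in a single point, lying in the relative interiors of both $e$ and $T$. Then $L[e,s]$ is the face lattice of $\mathrm{conv}(P\cup T)$, a subdirect sum in the sense of \cite{McM}. Thus Proposition \ref{prop:relative} and Karu's theorem \cite{Karu} give $g(L,e)\geq 0$, and hence Kalai's inequality, for all polytopes. This proof of the theorem of \cite{BM,Braden} uses intersection cohomology only through the numerical statement $g\geq 0$. If $P$ is rational then so is the subdirect sum, for a suitable $T$, and the result of \cite{St87} suffices.

Theorem \ref{thm:main} concerns the whole class of lattices. It does not say that a single lattice with $h(L)\geq 0$ has $g(L)\geq 0$. What the proof shows is that a negative coefficient $g_i(L,e)$ in rank $r$ yields a negative $h_{r-i}$ in some larger rank. Nonsimplicial faces are essential for this, because $F$ occurs as a face of $W_n(F)$. Taking $L$ simplicial, we see that any proof of Conjecture \ref{conj:Stanley}(i) over $\Bbbk$ would also prove the generalized lower bound inequalities for all simplicial $\Bbbk$-homology spheres. We do not know whether part (iii) of the conjecture also follows from part (i).

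Finally, consider the lattices $L=\Delta(N_1,\dots,N_n)$ of Theorem \ref{thm:family}. Each $N_v$ is a proper lower interval of $L$. If $y_v$ is a coatom of $N_v$ for every $v$, then $[y,\ho]$ is the face lattice of $\Delta$. Hence $L$ is nonsimplicial as soon as some $N_v$ is not Boolean, and it is nonpolytopal as soon as $\Delta$ or some $N_v$ is nonpolytopal. For example, substituting polygons, not all triangles, into any nonpolytopal simplicial sphere gives a nonpolytopal nonsimplicial lattice that satisfies all three parts of Conjecture \ref{conj:Stanley}.

\end{document}
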